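# Every real analytic map germ has a Milnor fibration on the sphere after a homeomorphism of the target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisneros-Molina, Menegon, Seade and Snoussi obtained a Milnor fibration on the sphere for a real map $f$ under three hypotheses: the transversality property, a homeomorphism $h$ that linearizes the discriminant, and $d_h$-regularity. We remove all three for analytic maps, and more generally for $C^2$ maps definable in a polynomially bounded o-minimal structure. For a suitable $h$, the map $h^{-1}f/|h^{-1}f|$ always fibres the sphere away from the linearized extended discriminant, and this fibration is equivalent to the one on the tube. If the first hypothesis holds, the other two can always be arranged. We also prove a version for singular sources and singular fibres. The proof combines curve selection with the Fefferman–Shvartsman finiteness principle for Lipschitz selections.

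## 1. Introduction

### Setting

Fix a polynomially bounded o-minimal structure on the real field. Throughout,
$$f:\Omega\to\mathbb R^k,\qquad 0\in\Omega\subset\mathbb R^n\text{ open},\qquad f(0)=0,\qquad n\ge k\ge2,$$
is a definable map of class $C^\ell$, $2\le\ell\le\infty$. **This includes every real analytic germ**: take $\Omega$ to be a small ball and read "definable" as "globally subanalytic".

Write $B_r$ and $S_r$ for the closed ball and the sphere of radius $r$ in $\mathbb R^n$, and $D_r$ for the closed ball in $\mathbb R^k$. Let $\Sigma$ be the critical set of $f$. The *discriminant* and the *extended discriminant* are
$$\Delta_\varepsilon=\{0\}\cup f(\Sigma\cap B_\varepsilon),\qquad \hat\Delta_\varepsilon=\Delta_\varepsilon\cup\{\text{critical values of }f|_{S_\varepsilon}\}.$$
Both are compact definable sets of dimension less than $k$. The map $f$ has the *transversality property in $B_\varepsilon$* if these two sets have the same germ at $0$.

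For $0<\delta\ll\varepsilon$ there is always a fibration on the tube [CGS]:
$$f:\ N_\delta:=B_\varepsilon\cap f^{-1}(\partial D_\delta\setminus\hat\Delta_\varepsilon)\longrightarrow\partial D_\delta\setminus\hat\Delta_\varepsilon.\tag{1}$$
The fibre of a bundle is allowed to depend on the component of the base, and to be empty. The problem is to find a fibration on $S_\varepsilon$ corresponding to (1). Milnor [Mi] observed that $f/|f|$ need not be one.

### Previous results

- For an isolated critical value, Cisneros-Molina, Seade and Snoussi [CSS] introduced *$d$-regularity*: preimages of rays are transverse to all small spheres. For discriminants that are already cones, sphere fibrations and their equivalence with (1) are treated under such regularity hypotheses in [ART] and [CM21].
- For general discriminants, the main theorem of [CMSS] (Theorem 5.2 and Corollary 5.3) assumes that $f$ has the transversality property, that a conic homeomorphism $h$ makes $h^{-1}(\Delta_\varepsilon)$ a cone, and that $h^{-1}\circ f$ is $d$-regular ("$f$ is $d_h$-regular"). It concludes that $h^{-1}f/|h^{-1}f|$ is a fibration on the sphere, equivalent to (1) when $f$ is analytic. Question 4.10 there asks whether every analytic map with isolated critical value is $d_h$-regular for some $h$.
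- The strongest existence result for $h$ that I know is due to Cisneros-Molina and Menegon [CM26]. They obtain $h$ and the sphere fibration for locally surjective analytic maps with an **isolated critical value** and the **transversality property**. Their $d_h$-regularity is a weakened one, required only outside a fixed solid tube.

The transversality property can fail even when the critical value is isolated. For example, $(xz,\ yz(10x^2+y^2+3z^2))$ has neither of the two classical fibrations [FRM].

### New results

Call a homeomorphism $h$ of $\mathbb R^k$ *admissible* if:

- $|h(y)|=|y|$ for all $y$;
- $h$ is locally bi-Lipschitz off $0$, and $h$ and $h^{-1}$ are Hölder near $0$;
- $h$ sends every open ray from $0$ onto a $C^1$ curve.

Given $h$ and a compact set $A\subset S^{k-1}$, put
$$\psi=\frac{h^{-1}\circ f}{|h^{-1}\circ f|},\qquad C(A)=\{0\}\cup\{ta:t>0,\ a\in A\},\qquad W=f^{-1}\big(h(C(A))\big).$$
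"Star-shaped" means star-shaped about $0$.

**Theorem A.** *There is $\varepsilon_0>0$ such that for every $0<\varepsilon\le\varepsilon_0$ there are an admissible $h$, a compact nowhere dense $A\subset S^{k-1}$ and $\delta_0>0$ with the following properties.*

*(a) $h^{-1}(\hat\Delta_\varepsilon)\cap D_{\delta_0}=C(A)\cap D_{\delta_0}$. The set $h^{-1}(\Delta_\varepsilon)$ is star-shaped, lies in $C(A)$, and agrees with a cone in $D_{\delta_0}$. Off $C(A)$, the map $h$ is a real analytic diffeomorphism.*

*(b) The map $\psi:S_\varepsilon\setminus W\to S^{k-1}\setminus A$ is a $C^{\ell-1}$ fibre bundle.*

*(c) Let $0<\delta<\delta_0$, and identify the base of (1) with $S^{k-1}\setminus A$ by the diffeomorphism $h^{-1}/\delta$. The bundle in (b) is $C^{\ell-1}$-isomorphic to the restriction of (1) to $N_\delta\setminus S_\varepsilon$. Its part $\{|f|\ge\delta\}$ is isomorphic to (1) itself, by a $C^{\ell-1}$ diffeomorphism fixing the common boundary.*

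*(d) If $f$ has the transversality property in $B_\varepsilon$, then $f$ is moreover $d_h$-regular in $B_\varepsilon$: for all $\theta\notin A$ and $0<r\le\varepsilon$, the set $\psi^{-1}(\theta)$ is transverse to $S_r$.*

Parts (a)–(c) need no condition on the discriminant, no transversality or Thom condition, and no surjectivity. The next theorem gives one $h$ for all radii.

**Theorem B.** *Fix $R>0$ with $B_R\subset\Omega$ and put $\Delta=\Delta_R$. There are an admissible $h$, a compact nowhere dense $A\subset S^{k-1}$, and $\eta,\varepsilon_0>0$ with $f(B_{\varepsilon_0})\subset D_\eta$, such that:*

*(a) $h^{-1}(\Delta)\cap D_\eta=C(A)\cap D_\eta$, the map $h$ is a real analytic diffeomorphism off $C(A)$, and $h^{-1}(\Delta_\varepsilon)$ is star-shaped for all $\varepsilon\le\varepsilon_0$.*

*(b) $\psi:S_r\setminus f^{-1}(\Delta)\to S^{k-1}\setminus A$ is a submersion for all $0<r\le\varepsilon_0$.*

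*(c) Theorem A holds with these $h$ and $A$ for every $\varepsilon\le\varepsilon_0$ such that $\Delta_\varepsilon$, $\hat\Delta_\varepsilon$ and $\Delta$ have the same germ at $0$.*

If the critical value is isolated, choose $R$ with $\Delta=\{0\}$. Then $A=\emptyset$, the map $h$ is an analytic diffeomorphism off $0$, and (b) says that $f$ is $d_h$-regular. This **answers Question 4.10 of [CMSS] affirmatively in its original form**, without the transversality property and without removing a tube. Part (c) then recovers the theorem of [CM26], with a single $h$ for all small radii.

Finally, the source and the fibres may be singular.

**Theorem C.** *Let $X\subset\mathbb R^n$ be closed and definable. There are an admissible $h$, a number $\varepsilon_0>0$, and a finite partition of $S^{k-1}$ into bi-Lipschitz images $Y$ of definable manifolds, with the following property. For every $Y$, every $0<\varepsilon\le\varepsilon_0$ and every $\delta>0$, there is a homeomorphism*
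$$X\cap S_\varepsilon\cap\{|f|\ge\delta\}\cap\psi^{-1}(Y)\ \longrightarrow\ X\cap B_\varepsilon\cap\{|f|=\delta\}\cap\psi^{-1}(Y)$$
*that commutes with $\psi$ and fixes the intersection of the two sets. For fixed $\varepsilon$ and $\delta$, both sides become trivial bundles after a finite refinement of the partition.*

Definition 4.1 of [CMSS] asks that $h$ be a diffeomorphism off the origin, whereas our $h$ is only locally bi-Lipschitz along $C(A)\setminus\{0\}$. Section 7 shows that such a relaxation is necessary. It also shows that $h$ cannot in general be bi-Lipschitz at $0$, and that Theorem A fails for arbitrary $C^\infty$ maps.

### Method

We construct a Lipschitz vector field on the target that lifts, at every point $x\neq0$ near the origin of the source, to a vector pointing away from the origin. It plays the role of the Euler field of a weighted homogeneous map.

Curve selection and the inflation of the tube are Milnor's ideas. Flows on the target are used to define $h$ in [CM26]. Testing Lipschitz conditions along arcs comes from the theory of Lipschitz stratifications [Pa, NV], and Lipschitz conic structures for sets are due to Valette [Va]. The new ingredient is Proposition 3.

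We use the standard o-minimal facts in [vdDM]: cell decomposition, definable choice, monotonicity, Sard's theorem and Hardt triviality. Cells are of class $C^1$.

## 2. Euler fields

An *Euler field* is a Lipschitz map $u:\mathbb R^k\to\mathbb R^k$ with $\langle u(y),y\rangle=|y|^2$. Such a field vanishes at $0$, its flow $\Phi_t$ is complete, and $|\Phi_t(y)|=e^t|y|$. Put $h(0)=0$ and, for $y\ne0$,
$$h(y)=\Phi_{\log|y|}(y/|y|),\qquad\Theta(y)=\Phi_{-\log|y|}(y)\in S^{k-1}.$$
Then $h^{-1}(y)=|y|\Theta(y)$, so $\psi=\Theta\circ f$. The map $h$ sends rays to orbits. Hence, for $Z\ni0$, the set $h^{-1}(Z)$ is star-shaped exactly when $Z$ is invariant under the backward flow.

Call a compact set $Z\ni0$ *$\delta_0$-conical* if it is backward invariant and every orbit that meets $Z\setminus\{0\}$ also meets $Z\cap\partial D_{\delta_0}$.

**Lemma 1.** *The map $h$ is admissible. If $Z$ is $\delta_0$-conical, then $A=\Theta(Z\setminus\{0\})$ is compact and $h^{-1}(Z)\subset C(A)$, with equality inside $D_{\delta_0}$. If also $u$ is analytic off $Z$, then $h$ is an analytic diffeomorphism off $C(A)$.*

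*Proof.* Let $L$ be a Lipschitz constant of $u$. By Gronwall's inequality, $\Phi_t$ is $e^{L|t|}$-Lipschitz. So $h^{\pm1}$ are locally Lipschitz off $0$, with constant at most $Cr^{-L-1}$ on the shell $r/2\le|y|\le r$ when $r\le1$.

Let $|y'|\le|y|=r\le1$ and $d=|y-y'|$. If $d\ge r/2$, the images of $y$ and $y'$ are at distance at most $2r\le4d$. Otherwise their distance is at most
$$\min(2r,\ Cr^{-L-1}d)\le C'd^{1/(L+2)}.$$
Thus $h^{\pm1}$ are Hölder near $0$. Nonzero orbits are regular $C^1$ curves, so $h$ is admissible.

The second assertion follows from the definitions, since $A=\Theta(Z\cap\partial D_{\delta_0})$. For the last, the open set $G=\Theta^{-1}(S^{k-1}\setminus A)$ is invariant and misses $Z$. The flow is therefore analytic on $G$, and so are the formulas for $h$ and $h^{-1}$. ∎

If $Z$ has empty interior, then $A$ is nowhere dense. This will always be the case below.

We need the classical invariance criterion of Nagumo, Bony and Brezis. Say that a vector $a$ *points into* $Z$ at $z\in Z$ if $\langle a,p-z\rangle\le0$ whenever $z$ is a nearest point of $Z$ to $p$. These vectors form a convex cone, which contains the initial velocity of every $C^1$ curve in $Z$ starting at $z$.

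**Lemma 2.** *Let $w$ be a locally Lipschitz vector field on an open set $O\subset\mathbb R^m$, and let $Z\subset O$ be closed in $O$. If $w$ points into $Z$ at every point of $Z$, then the forward local flow preserves $Z$. In particular, if $w$ is tangent to all members of a partition of $Z$ into $C^1$ manifolds, the local flow preserves $Z$ in both directions.*

*Proof.* Let $y(t)$ be an orbit with $y(t_0)\in Z$, and put $q(t)=\operatorname{dist}(y(t),Z)^2$. For $t$ near $t_0$, the point $y=y(t)$ has a nearest point $z\in Z$ close to $y(t_0)$. The upper right derivative of $q$ is at most
$$2\langle y-z,w(y)\rangle\le2\langle y-z,w(y)-w(z)\rangle\le2Lq,$$
where $L$ is a local Lipschitz constant. So $q=0$ just after $t_0$. Since $Z$ is closed in $O$, the claim follows. ∎

## 3. Euler fields that lift

We use the following case of [FS, Theorem 1.2].

**Finiteness principle (Fefferman–Shvartsman).** *Let $(\mathcal M,d)$ be a pseudometric space, let $\lambda>0$, and let $K(x)\subset\mathbb R^k$ be a nonempty compact convex set for each $x\in\mathcal M$. Suppose that on every subset of at most $2^k$ points there is a $\lambda$-Lipschitz map $w$ with $w(x)\in K(x)$. Then there is a Lipschitz map $w:\mathcal M\to\mathbb R^k$ with $w(x)\in K(x)$ for all $x$.*

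We also use a consequence of polynomial boundedness. Let $a(t)$ be a definable function tending to $0$ as $t\to0^+$. Either $a$ vanishes near $0$, or $a(t)\sim bt^\alpha$ with $b\ne0$ and $\alpha>0$ [Mil]. In the second case $ta'/a$ has a limit by monotonicity, and the limit is $\alpha$ by l'Hôpital's rule. So there are $c,C>0$ such that, for small $t$,
$$|ta'(t)|\le C|a(t)|,\qquad\text{and}\qquad ta'(t)\ge c\,a(t)\ \text{ if }a\ge0.\tag{2}$$

A *datum* is a triple $(P,F,\rho)$, where $P$ is a definable $C^1$ submanifold of a Euclidean space, and $F:P\to\mathbb R^k$ and $\rho:P\to[0,\infty)$ are definable and $C^1$.

**Proposition 3.** *For every finite list of data there are an Euler field $u$ and $\eta>0$ with the following property. For each datum, and each $x\in P$ with $|F(x)|\le\eta$ and $\rho(x)\le\eta$, there is $\xi\in T_xP$ such that*
$$dF_x(\xi)=u(F(x)),\qquad\text{and}\qquad d\rho_x(\xi)>0\ \text{ if }\rho(x)>0.$$

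*Proof.* Add the datum $(\mathbb R^k,\mathrm{id},|y|^2)$. Let $\mathcal P$ be the disjoint union of all the manifolds, and regard $F$ and $\rho$ as maps on $\mathcal P$. For $x\in\mathcal P$ put
$$K(x)=D_1\cap\{dF_x(\xi):\ \xi\in T_x\mathcal P,\ d\rho_x(\xi)\ge\rho(x)\}.$$
A linear image of a polyhedron is closed, so $K(x)$ is compact and convex, though possibly empty. For $0<t<1$ let
$$\mathcal P_t=\{x\in\mathcal P:\ |F(x)|\le t,\ \rho(x)\le t\}.$$
Put $N=2^k$. Call $(x_1,\dots,x_N)\in\mathcal P_t^N$ *$t$-bad* if there are no $w_i\in K(x_i)$ with
$$|w_i-w_j|\le t^{-1}|F(x_i)-F(x_j)|\quad\text{for all }i,j.$$
This is a definable condition on $(t,x_1,\dots,x_N)$.

*Step 1: for some $t$ there is no $t$-bad tuple.* Suppose otherwise. Definable choice gives a definable family of $t$-bad tuples $(x_i(t))$. For small $t$, each $x_i$ is $C^1$ and stays in one of the manifolds. The maps $y_i=F\circ x_i$ and $\rho_i=\rho\circ x_i$ tend to $0$ with $t$.

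By (2), there is $\kappa>0$ with $\kappa t\rho_i'\ge\rho_i$ for all $i$ and all small $t$. Put
$$\xi_i=\kappa t\,x_i'(t),\qquad w_i=dF(\xi_i)=\kappa t\,y_i'(t).$$
Then $d\rho(\xi_i)\ge\rho(x_i)$. Applying (2) to the coordinates of $y_i$ and of $y_i-y_j$ gives a constant $C$, independent of small $t$, with
$$|w_i|\le C|y_i|\le Ct,\qquad|w_i-w_j|\le C|y_i-y_j|.$$
For small $t<1/C$ the tuple is therefore not $t$-bad, a contradiction.

*Step 2: selection.* Fix $t$ as in Step 1, and give $\mathcal P_t$ the pseudometric $|F(x)-F(x')|$. Tuples may have repeated entries, so the hypotheses of the finiteness principle hold, including $K(x)\neq\emptyset$. The resulting selection is constant on the fibres of $F$. Since $F(\mathcal P_t)=D_t$, we obtain a Lipschitz map $v:D_t\to\mathbb R^k$ with
$$v(F(x))\in K(x)\quad\text{for all }x\in\mathcal P_t.$$

*Step 3: normalization.* The added datum gives $2\langle v(y),y\rangle\ge|y|^2$, which forces $v(0)=0$. Let $L$ be a Lipschitz constant of $v$, and put $a(y)=\langle v(y),y\rangle/|y|^2$ for $y\neq0$. Then
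$$\tfrac12\le a\le L,\qquad|v(y)|\le L|y|,\qquad|\nabla a(y)|\le4L/|y|\ \text{ almost everywhere}.$$
Hence $v/a$, extended by $0$ at the origin, is Lipschitz on $D_t$.

Take a smooth cut-off function $\chi$ equal to $1$ on $D_{t/2}$ and supported in the interior of $D_t$. Put
$$u(y)=\chi(y)\,\frac{v(y)}{a(y)}+(1-\chi(y))\,y,\qquad\eta=t/2.$$
This is an Euler field. At each point of $D_\eta$ it is a positive multiple of $v$, so the required $\xi$ exists by the definition of $K(x)$. ∎

To *include a closed definable set $Z\subset\mathbb R^k$* in the list will mean to include $(P,\text{inclusion},0)$ for each cell $P$ of a decomposition of $Z$. Then $u$ is tangent to these cells in $D_\eta$. By Lemma 2, its flow preserves $Z$ in both directions within the interior of $D_\eta$.

An *outward lift* of $w\in\mathbb R^k$ at $x\in\Omega$ is a vector $\xi$ with
$$df_x(\xi)=w,\qquad\langle\xi,x\rangle>0.$$
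If $x\ne0$ and $f|_{S_{|x|}}$ is a submersion at $x$, then every $w$ has an outward lift at $x$. If $x_0\notin\Sigma$ and $\xi_0$ is an outward lift of $w_0$ at $x_0$, then
$$\xi_0+df_x^{T}(df_x\,df_x^{T})^{-1}(w-df_x\xi_0)\tag{3}$$
is an outward lift of $w$ at $x$, for all $(x,w)$ near $(x_0,w_0)$.

**Lemma 4 (smoothing).** *Let $u$ be an Euler field, let $Z\ni0$ be closed in $\mathbb R^k$, and let $K\subset\Omega$ be compact. Suppose that at each $x\in K\setminus f^{-1}(Z)$ the map $f$ is a submersion and $u(f(x))$ has an outward lift. Then there is an Euler field $\tilde u$ that has the same lifting property, equals $u$ on $Z$, and is real analytic off $Z$.*

*Proof.* Let $U=\mathbb R^k\setminus Z$. Consider the pairs $(y,w)\in U\times\mathbb R^k$ such that $w$ has an outward lift at every point of $K\cap f^{-1}(y)$. By (3) and compactness of $K$, they form an open set. It contains the graph of $u|_U$. So it contains all $(y,w)$ with $|w-u(y)|\le e(y)$, for some continuous $e$ on $U$ with $0<e(y)\le\operatorname{dist}(y,Z)$.

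Let $L$ be a Lipschitz constant of $u$. Take a locally finite smooth partition of unity $(\varphi_i)$ on $U$ with compact supports, and mollifications $u_i$ of $u$. Then
$$D\Big(\sum\varphi_iu_i\Big)=\sum\varphi_i\,Du_i+\sum(u_i-u)\otimes d\varphi_i.$$
If each $u_i$ is close enough to $u$, the map $\sum\varphi_iu_i$ is within $e/2$ of $u$ and has derivative bounded by $L+1$. Analytic maps on $U$ are dense in the fine $C^1$ topology [Wh]. So there is an analytic $w:U\to\mathbb R^k$ with $|w-u|\le e$ and $\|Dw\|\le L+2$.

Let $\Pi_y$ be the orthogonal projection onto $y^\perp$. Put $\tilde u(y)=y+\Pi_yw(y)$ on $U$, and $\tilde u=u$ on $Z$. Since $u(y)=y+\Pi_yu(y)$, we have $|\tilde u-u|\le e$ on $U$. This gives the lifting property and the continuity of $\tilde u$.

Finally, $|w(y)|\le(L+1)|y|$ and $\|D\Pi_y\|\le C/|y|$, so $D\tilde u$ is bounded on $U$. Thus $\tilde u-u$ is continuous, vanishes on $Z$, and has a uniform local Lipschitz constant on $U$. Restricting it to line segments shows that it is Lipschitz on $\mathbb R^k$. ∎

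An orbit arc of $u$ contained in $Z$ is also an orbit arc of $\tilde u$. So subsets of $Z$ that are backward invariant, or $\delta_0$-conical, remain so after smoothing.

## 4. From outward lifts to fibrations

In this section $u$ is an Euler field, $\psi=\Theta\circ f$, and $B_\varepsilon\subset\Omega$.

**Lemma 5 (inflation).** *Let $X\subset\mathbb R^n$ be closed and $Y\subset S^{k-1}$. Put $Q=X\cap\psi^{-1}(Y)$ and $E=Q\cap B_\varepsilon$. Let $\xi$ be a locally Lipschitz field on an open set $O$ with $E\subset O\subset\Omega$. Suppose that its local flow $\Xi$ preserves $Q\cap O$, that $df(\xi)=u\circ f$ on $Q\cap O$, and that $\langle\xi(x),x\rangle>0$ on $E\cap S_\varepsilon$. Then for every $\delta>0$ the map*
$$\beta:E\cap S_\varepsilon\cap\{|f|\ge\delta\}\to E\cap\{|f|=\delta\},\qquad\beta(p)=\Xi_{\log(\delta/|f(p)|)}(p),$$
*is a homeomorphism commuting with $\psi$. It fixes the points with $|f|=\delta$ and sends all others into the interior of $B_\varepsilon$. If $\xi$ is $C^{\ell-1}$, then $\beta^{\pm1}$ are locally restrictions of $C^{\ell-1}$ maps.*

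*Proof.* For $x\in E$ we have $f(\Xi_tx)=\Phi_tf(x)$. So $\psi$ is constant along the orbit, and $|f(\Xi_tx)|=e^t|f(x)|$. While the orbit stays in $B_\varepsilon$ and $|t|\le T$, it lies in the compact subset
$$X\cap B_\varepsilon\cap f^{-1}\big(\Phi_{[-T,T]}f(x)\big)$$
of $E$. Hence it can be continued as long as it stays in $B_\varepsilon$.

Since $\xi$ points strictly outward on $E\cap S_\varepsilon$, the orbit exists and lies in the interior of $B_\varepsilon$ for all $t<0$. So $\beta$ is well defined and continuous.

Since $|f|$ is bounded on $B_\varepsilon$, the forward orbit reaches $S_\varepsilon$ at a first time $s(x)\ge0$. The crossing is transverse, so $s$ is continuous on $E$. If $\xi$ is $C^{\ell-1}$, then so is $s$, by the implicit function theorem. The map $x\mapsto\Xi_{s(x)}(x)$ is the inverse of $\beta$. ∎

**Proposition 6.** *Suppose that:*

1. *$Z$ is $\delta_0$-conical and $u$ is analytic off $Z$;*
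2. *$\Delta_\varepsilon\subset Z$ and $Z\cap D_{\delta_0}=\hat\Delta_\varepsilon\cap D_{\delta_0}$;*
3. *$u(f(x))$ has an outward lift at every $x\in S_\varepsilon\setminus f^{-1}(Z)$.*

*Then parts (b) and (c) of Theorem A hold with $A=\Theta(Z\setminus\{0\})$.*

*Proof.* Put $Y=S^{k-1}\setminus A$, $G=\Theta^{-1}(Y)$ and $M=S_\varepsilon\setminus W=S_\varepsilon\cap f^{-1}(G)$. By Lemma 1,
$$(\Theta,|\cdot|):G\to Y\times(0,\infty)$$
is an analytic diffeomorphism, $G\cap Z=\emptyset$, and $G\cap D_{\delta_0}=D_{\delta_0}\setminus\hat\Delta_\varepsilon$.

Fix $0<\delta<\delta_0$. Over $G\cap\{|y|<\delta_0\}$, both $f|_{B_\varepsilon}$ and $f|_{S_\varepsilon}$ are proper submersions. By Ehresmann's theorem for manifolds with boundary, $\psi:N_\delta\to Y$ is a bundle, and so is its restriction to $N_\delta\setminus S_\varepsilon$.

The open set $O=f^{-1}(G)\setminus\Sigma$ contains $B_\varepsilon\cap f^{-1}(G)$. The field $u$ has local $C^{\ell-1}$ lifts on $O$, and by (3) they can be chosen outward near each point of $M$. A partition of unity gives a $C^{\ell-1}$ lift $\xi$ on $O$ that is outward along $M$. Lemma 5, with $X=\mathbb R^n$, gives diffeomorphisms over $Y$
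$$M\cap\{|f|\ge\delta\}\cong N_\delta,\qquad M\cap\{|f|>\delta\}\cong N_\delta\setminus S_\varepsilon.$$
The first fixes the common boundary.

It remains to identify $M$ with $M\cap\{|f|>\delta\}$ over $Y$. The map
$$(\psi,|f|):M\cap\{|f|<\delta_0\}\to Y\times(0,\delta_0)$$
is a proper submersion. Lifting the coordinate field of the second factor and integrating gives
$$M\cap\{|f|<\delta_0\}\cong\big(M\cap\{|f|=\delta\}\big)\times(0,\delta_0).$$
Here $|f|$ is the second coordinate, and $\psi$ depends only on the first. Apply to the second coordinate a diffeomorphism $(0,\delta_0)\to(\delta,\delta_0)$ that is the identity near $\delta_0$, and extend by the identity on $M\cap\{|f|\ge\delta_0\}$. This gives the required diffeomorphism. ∎

We record one more observation, with $G$ as in Lemma 1 and $u$ analytic on $G$.

**(∗)** Suppose that $x\notin\Sigma$, that $f(x)\in G$, and that $u(f(x))$ has an outward lift $\xi$ at $x$. Then $\psi$ is a submersion at $x$ and $d\psi_x(\xi)=0$. So the fibre of $\psi$ is transverse to $S_{|x|}$ at $x$. Equivalently, $\psi|_{S_{|x|}}$ is a submersion at $x$.

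## 5. Proofs of Theorems A and B

### The outer field

Fix $R$ with $B_R\subset\Omega$. Apply Proposition 3 to the list consisting of:

- the datum $(\Omega,f,|x|^2)$;
- the data $(P,f|_P,|x|^2)$, for the cells $P$ of a decomposition of $\Sigma$;
- the closed set $\Delta=\Delta_R$.

Let $u_0$ and $\eta_0$ be the result, and put $\eta=\eta_0/2$. Choose $\varepsilon_0\le R$ with $\varepsilon_0^2\le\eta_0$ and $f(B_{\varepsilon_0})\subset D_\eta$. Then:

**(O1)** $u_0(f(x))$ has an outward lift at every $x\in B_{\varepsilon_0}\setminus\{0\}$.

**(O2)** For every $\varepsilon\le\varepsilon_0$, the field $-u_0$ points into $\Delta_\varepsilon$ at each point of $\Delta_\varepsilon$.

The first property is immediate. The second is trivial at $0$. Let $y=f(x)\ne0$ with $x\in\Sigma\cap B_\varepsilon$. There is an outward lift $\xi$ of $u_0(y)$ tangent to the cell of $\Sigma$ through $x$. A curve in that cell with initial velocity $-\xi$ stays in $B_\varepsilon$ for small positive times. Its image lies in $\Delta_\varepsilon$ and has initial velocity $-u_0(y)$. This proves (O2).

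### Proof of Theorem B

Put $Z=\Delta\cap D_\eta$. This set is $\eta$-conical for $u_0$ and contains $\Delta_{\varepsilon_0}$. By (O2) and Lemma 2, each $\Delta_\varepsilon$ with $\varepsilon\le\varepsilon_0$ is backward invariant.

By (O1), Lemma 4 applies with $K=B_{\varepsilon_0}$. Let $h$ be the homeomorphism of the smoothed field. Lemma 1 gives (a), and (∗) gives (b).

In the situation of (c), choose $\delta_0\le\eta$ so small that $\Delta_\varepsilon$, $\hat\Delta_\varepsilon$ and $\Delta$ agree in $D_{\delta_0}$. Proposition 6 gives parts (b) and (c) of Theorem A. Its parts (a) and (d) follow from what was just proved. ∎

### Proof of Theorem A

Define
$$\tau(r)=\inf\big(\{1\}\cup\{|y|:\ y\in\hat\Delta_r\setminus\Delta_r\}\big).$$
This function is definable, and $\tau(r)>0$ exactly when $f$ has the transversality property in $B_r$. Shrink $\varepsilon_0$ so that on $(0,\varepsilon_0]$ the function $\tau$ is continuous, and is either identically zero or everywhere positive. Fix $0<\varepsilon\le\varepsilon_0$.

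*The inner field.* Apply Proposition 3 again, to the data $(\Omega,f,|x|^2)$ and $(S_\varepsilon,f|_{S_\varepsilon},0)$ and the closed sets $\Delta_\varepsilon$ and $\hat\Delta_\varepsilon$. Let $u_1$ and $\eta_1$ be the result, and put $r_1=\min(\varepsilon,\sqrt{\eta_1})$. Whenever $|f(x)|\le\eta_1$:

**(I1)** if $x\in S_\varepsilon$, then $u_1(f(x))$ has a lift at $x$ tangent to $S_\varepsilon$;

**(I2)** if $0<|x|\le r_1$, then $u_1(f(x))$ has an outward lift at $x$.

Choose $\delta_0>0$ with $2\delta_0<\eta_1$. If $\tau>0$, require also $2\delta_0<\min_{[r_1,\varepsilon]}\tau$.

*Gluing.* Let $\chi:\mathbb R^k\to[0,1]$ be smooth, zero exactly on $D_{\delta_0}$, and equal to $1$ outside $D_{2\delta_0}$. Put
$$u=\chi u_0+(1-\chi)u_1,\qquad Z=\Delta_\varepsilon\cup(\hat\Delta_\varepsilon\cap D_{\delta_0}).$$
Then $u$ is an Euler field.

The field $-u_0$ points into $\Delta_\varepsilon$ by (O2), and $-u_1$ does so in $D_{\eta_1}$. By convexity $-u$ does too, so $\Delta_\varepsilon$ is backward invariant by Lemma 2. In $D_{\delta_0}$ we have $u=u_1$, and there the flow preserves $\Delta_\varepsilon$ and $\hat\Delta_\varepsilon$ in both directions. Hence $\Delta_\varepsilon$ and $Z$ are both $\delta_0$-conical.

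*Outward lifts on the sphere.* Let $x\in S_\varepsilon$ and $y=f(x)\notin Z$. We check that $u(y)$ has an outward lift at $x$.

- If $|y|\le\delta_0$, then $y\notin\hat\Delta_\varepsilon$. So $f|_{S_\varepsilon}$ is a submersion at $x$, and every vector has an outward lift.
- If $\delta_0<|y|\le2\delta_0$, take an outward lift $\xi_0$ from (O1) and a tangential lift $\xi_1$ from (I1). Since $\chi(y)>0$, the lift $\chi(y)\xi_0+(1-\chi(y))\xi_1$ is outward.
- If $|y|>2\delta_0$, use (O1).

*Outward lifts in the ball, when $\tau>0$.* Let $x\in B_\varepsilon$ and $y=f(x)\notin Z$. Put $r=|x|$, which is positive since $0\in Z$.

- If $|y|>2\delta_0$, use (O1).
- If $|y|\le2\delta_0$ and $r\le r_1$, combine the outward lifts from (O1) and (I2).
- If $|y|\le2\delta_0$ and $r>r_1$, then $|y|<\tau(r)$. Also $y\notin\Delta_r$, because $\Delta_r\subset\Delta_\varepsilon\subset Z$. Hence $y\notin\hat\Delta_r$, and every vector has an outward lift at $x$.

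*Conclusion.* Apply Lemma 4 with $K=B_\varepsilon$ if $\tau>0$, and with $K=S_\varepsilon$ otherwise. For the smoothed field, Lemma 1 applied to $Z$ and to $\Delta_\varepsilon$ gives (a). Proposition 6 gives (b) and (c), and (∗) gives (d). ∎

## 6. Proof of Theorem C

Replace $X$ by $X\cap B_R$, where $B_R\subset\Omega$.

We use Lipschitz stratifications in the sense of Mostowski. By [Pa] for subanalytic sets, and [NV] in general, $X$ has a finite definable Lipschitz stratification compatible with any given definable subset. Write $X^j$ for its skeleta. It has the following extension property: a Lipschitz vector field tangent to the strata, defined on a compact set between $X^{j-1}$ and $X^j$, extends to such a field on $X$.

Apply this on $X^{j-1}\cup\{x\}$ to a field that vanishes on $X^{j-1}$, and then extend to $\mathbb R^n$. We obtain:

**(L)** Every vector tangent to a stratum is the value of a Lipschitz field on $\mathbb R^n$ tangent to all strata.

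*A partition of the target.* Call a definable $C^1$ submanifold $T\subset\mathbb R^k$ *good* if $X_T=X\cap f^{-1}(T)$ has a finite partition into definable $C^1$ manifolds, called *pieces*, that satisfy (L) and that $f$ maps submersively into $T$.

Every definable subset of $\mathbb R^k$ is a finite disjoint union of good manifolds. We prove this by induction on dimension. It suffices to treat a cell $T$. Take a Lipschitz stratification of $X$ compatible with $X_T$. The critical values of the maps from the strata in $X_T$ to $T$ form a definable set of dimension less than $\dim T$. Removing its closure from $T$ leaves a good manifold, and the induction hypothesis applies to the removed part.

Partition $\mathbb R^k$ into finitely many good manifolds $T$. Apply Proposition 3 to the list containing, for every $T$:

- the datum $(T,\text{inclusion},0)$;
- the closed sets $\overline T$ and $\overline T\setminus T$;
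- the data $(P,f|_P,|x|^2)$, for all pieces $P$ of $X_T$.

Let $u$ and $\eta$ be the result. In $\{|y|<\eta\}$, the field $u$ is tangent to each $T$ and its flow preserves each $T$. Hence
$$T\cap\{0<|y|<\eta\}=\Theta^{-1}(Y_T)\cap\{|y|<\eta\},\qquad Y_T:=\Theta(T\cap\partial D_{\eta/2}).$$
The nonempty sets $Y_T$ partition $S^{k-1}$. Each $T\cap\partial D_{\eta/2}$ is a manifold, because $u$ is tangent to $T$ and transverse to $\partial D_{\eta/2}$. The map $\Theta$ is bi-Lipschitz on this sphere. Choose $\varepsilon_0<R$ with $\varepsilon_0^2\le\eta$ and $|f|<\eta$ on $B_{\varepsilon_0}$.

*Lifting.* Fix $T$ and $\varepsilon\le\varepsilon_0$, and let $Q$ and $E$ be as in Lemma 5 with $Y=Y_T$. The open set
$$O_0=\{x\in\Omega:\ 0<|f(x)|<\eta,\ f(x)\notin\overline T\setminus T\}$$
contains $E$, and $Q\cap O_0=X_T\cap O_0$ is closed in $O_0$.

Let $x_0\in E$ and $d=\dim T$. By Proposition 3 and (L), there are Lipschitz fields $\zeta_0,\dots,\zeta_d$ tangent to the pieces such that:

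- $\zeta_0(x_0)$ is an outward lift of $u(f(x_0))$;
- the vectors $df_{x_0}\zeta_i(x_0)$, $1\le i\le d$, form a basis of the tangent space of $T$ at $f(x_0)$.

Let $J(x)$ be the matrix with columns $df_x\zeta_i(x)$, $1\le i\le d$. Near $x_0$ define the Lipschitz maps
$$(a_1,\dots,a_d)=(J^TJ)^{-1}J^T\big(u\circ f-df(\zeta_0)\big),\qquad\xi=\zeta_0+\sum_{i=1}^da_i\zeta_i.$$
For $x\in X_T$ near $x_0$, the columns of $J(x)$ are a basis of the tangent space of $T$ at $f(x)$. That space contains $u(f(x))-df_x\zeta_0(x)$. So $df(\xi)=u\circ f$ on $X_T$ near $x_0$. Also $a_i(x_0)=0$, so $\xi$ is outward near $x_0$.

Patch these fields by a partition of unity on an open set $O$ with $E\subset O\subset O_0$. The result is tangent to the pieces, so by Lemma 2 its flow preserves $Q\cap O$. Lemma 5 gives the required homeomorphism.

Finally, by Hardt's theorem, $f:X\cap B_\varepsilon\cap\{|f|=\delta\}\to\partial D_\delta$ is trivial over each member of a finite definable partition. Transport this partition by $\Theta$ and take the common refinement with the sets $Y_T$. ∎

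## 7. Sharpness

The maps in Examples 1 and 2 are polynomial and satisfy $\Sigma\cap f^{-1}(0)=\{0\}$. So their discriminant germs do not depend on $\varepsilon$, and they have the transversality property [CMSS, Proposition 3.14].

**Example 1: $h$ cannot always be a $C^1$ diffeomorphism off $0$.** We realize Whitney's cross-ratio example as a discriminant. Put
$$\lambda_1=(1,0),\quad\lambda_2=(0,1),\quad\lambda_3=(-1,-1),\quad\lambda_4=(-1,1+t),$$
and let $f(x_1,\dots,x_4,t)=\big(\sum x_i^2\lambda_i(t),\ t\big)\in\mathbb R^3$. Near $0$, a point is critical exactly when at most one $x_i$ is nonzero. So the discriminant $\Delta$ consists of the four sheets $\{(s\lambda_i(t),t):s\ge0\}$, which meet along the $t$-axis.

Suppose that $h^{-1}(\Delta)$ is a cone near $0$ and that $h$ is a $C^1$ diffeomorphism off $0$. Fix $p=(0,0,t)$ with $t>0$ small. For $c$ near $1$, the maps $H_c(y)=h(c\,h^{-1}(y))$ are local $C^1$ diffeomorphisms at $p$ that preserve $\Delta$. They preserve the axis, which is the set where $\Delta$ is not a topological manifold. So $H_c(p)=(0,0,t_c)$, and $c\mapsto t_c$ is injective.

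The differential of $H_c$ carries the four tangent half-planes at $p$ to those at $H_c(p)$. Thus the quadruples of slopes $\{0,\infty,1,-1-t\}$ and $\{0,\infty,1,-1-t_c\}$ are projectively equivalent. By invariance of the cross-ratio, this allows only finitely many values of $t_c$, a contradiction.

**Example 2: $h$ cannot always be bi-Lipschitz at $0$.** The discriminant of $f(x,y,z)=(x,\ y^3-3xy+z^2)$ is the cusp $\{(s^2,-2s^3)\}$. A linearization must send its two half-branches to two distinct rays. The points $(s^2,\pm2s^3)$ have norm comparable to $s^2$ and are at distance $4|s|^3$. Points on two distinct rays are at distance at least a constant times their norms. So no linearization is bi-Lipschitz.

**Example 3: definability cannot be dropped.** Let $a:\mathbb R\to\mathbb R$ be $C^\infty$ and strictly increasing, with $a(0)=0$ and with $a'$ vanishing exactly at $0$ and at the points $1/m$, $m\ge1$. Put $f(x,y,z)=(x,\ a(y)+z^2)$.

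The set $f^{-1}(0)\setminus\{0\}$ consists of regular points. It is the union of two arcs parametrized by $y<0$, on which the squared norm $y^2-a(y)$ has nonzero derivative. So $f$ has the transversality property in every ball.

However, $\Delta_\varepsilon$ lies in countably many horizontal lines, and it contains the points $(0,a(1/m))$ for all large $m$. These points tend to $0$ but cannot be joined to $0$ inside $\Delta_\varepsilon$. Hence no homeomorphism makes $\Delta_\varepsilon$ a cone near $0$.
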